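\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\OCBSL}{\mbox{OCBSL}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\sz}[1]{\lVert #1\rVert}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\Seal}{\textnormal{\textsc{Seal}}}
\newcommand{\Chk}{\textnormal{\textsc{Check}}}
\newcommand{\Close}{\textnormal{\textsc{Close}}}
\newcommand{\Jn}{\textnormal{\textsc{Join}}}
\newcommand{\Disj}{\textnormal{\textsc{Disj}}}

\title{Equivalence Checking for Orthocomplemented Bisemilattices in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Orthocomplemented Bisemilattices in Linear Time}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Orthocomplemented bisemilattices obey the usual laws of Boolean algebra except distributivity and absorption. Their word problem is a sound and predictable approximation of propositional equivalence, which Guilloud and Kun\v{c}ak solved in time $\Oh(n\log^2 n)$ using hash tables. We solve it in the optimal time $\Oh(n)$. The algorithm is deterministic, its bound holds in the worst case, and it runs on a pointer machine. It also computes normal forms. We first give a lazy evaluation order in which all work is charged to data that never has to be processed again. We then remove the cost of sorting and dictionary access by evaluating the formula at four scales. Under the Orthogonal Vectors hypothesis, nearly quadratic time becomes necessary if subformulas may be shared or if absorption is added to the laws.
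\end{abstract}

\section{Introduction}

Proof checkers and program verifiers compare formulas all the time. Syntactic comparison takes linear time, but it distinguishes formulas that differ only in the order of two conjuncts. Propositional equivalence makes no such distinctions, but it is coNP-complete. Guilloud and Kun\v{c}ak~\cite{GK22} proposed an intermediate notion, equality under the laws of Table~\ref{tab:laws}, and decided it in time $\Oh(n\log^2 n)$. Their result leaves a basic question open: \emph{is comparison modulo these laws asymptotically more expensive than syntactic comparison at all?} We show that it is not.

\begin{table}[bth]
\centering
\begin{tabular}{rc@{\quad}|@{\quad}rc}
L1: & $x\sqcup y=y\sqcup x$ & L1': & $x\land y=y\land x$\\
L2: & $x\sqcup(y\sqcup z)=(x\sqcup y)\sqcup z$ & L2': & $x\land(y\land z)=(x\land y)\land z$\\
L3: & $x\sqcup x=x$ & L3': & $x\land x=x$\\
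L4: & $x\sqcup 1=1$ & L4': & $x\land 0=0$\\
L5: & $x\sqcup 0=x$ & L5': & $x\land 1=x$\\
L6: & $\neg\neg x=x$ & & \\
L7: & $x\sqcup\neg x=1$ & L7': & $x\land\neg x=0$\\
L8: & $\neg(x\sqcup y)=\neg x\land\neg y$ & L8': & $\neg(x\land y)=\neg x\sqcup\neg y$
\end{tabular}
\medskip
\caption{The axioms of orthocomplemented bisemilattices (\OCBSL).}
\label{tab:laws}
\end{table}

\subsection{Problem Statement}

A \emph{term} is a syntax tree built from variables, $0$, $1$, $\neg$, $\land$ and $\sqcup$. Its size is its number of nodes.

\begin{definition}[Word Problem for \OCBSL]
Two terms are \emph{equivalent} if their equality follows from Table~\ref{tab:laws}. The word problem asks whether two given terms are equivalent.
\end{definition}

\noindent\textbf{Contribution.} We determine the complexity of this problem.

\begin{theorem}\label{thm:main}
There is a deterministic pointer-machine algorithm that takes any number of terms of total size $n$, computes their normal forms, and partitions the terms into equivalence classes, in worst-case time and space $\Oh(n)$.
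\end{theorem}

The bound is optimal, since the answer can depend on every leaf of the input. The number of variables is unrestricted. The algorithm uses no hashing, no arrays and no bit-level parallelism. Section~\ref{sec:limits} shows that, conditionally, the theorem extends neither to terms with sharing nor to ortholattices.

\subsection{Related Work}

The closest work is that of Guilloud and Kun\v{c}ak~\cite{GK22}. They give a convergent rewriting system for {\OCBSL} and apply it during a tree isomorphism test. To our knowledge, their $\Oh(n\log^2 n)$ bound, which treats hash-table access as constant time, was the best available. Our normal forms are theirs in different notation, and the idea of examining the smaller operand of a disjunction first is also theirs. Later work evaluated their algorithm in verification and moved to the stronger theory of ortholattices, which has quadratic-time normalization~\cite{GBMK23}, cubic-time entailment from axioms~\cite{GK24}, and a verified decision procedure~\cite{GP25}.

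Linear time is classical for equality modulo commutativity alone, which is tree isomorphism~\cite{AHU74}. Cai and Paige~\cite{CP95} developed multiset discrimination as a replacement for hashing in problems of this kind. Tree isomorphism is solved by treating all nodes of the same height together. In our setting the height of a normal form is not known in advance, because a large subterm may collapse to a constant and leave a small one behind.

We use two further known ideas. Treating very small subproblems separately goes back at least to Gabow and Tarjan~\cite{GT85}, and we use the pointer-machine version of Buchsbaum et al.~\cite{BGKRTW08}, in which identical subproblems are grouped and solved once. String dictionaries whose overhead is additive in the length of the key are also well known, see for instance~\cite{ST85}.

\subsection{Overview of the Algorithm}

One logarithm in the analysis of~\cite{GK22} comes from repeated work. A disjunction is normalized, its context turns out to be trivial, and it must be normalized again as part of a larger disjunction. We keep disjunctions as unprocessed lists for as long as possible. When two lists both need attention, we begin with the one that is currently cheaper to process, whatever the sizes of the subterms they came from. Any wasted work is then paid for by a heavier list that disappears.

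The remaining cost is that of sorting the lists and looking them up in a dictionary. We make lookups affordable by naming only long strings. We make sorting affordable by serving many requests with one radix sort, of which we can afford $\Oh(\sqrt n)$. Both devices are efficient when the part of the formula still to be evaluated has few branching nodes. Starting from very small subterms, three passes of this kind reach the root.

\section{Preliminaries}

\subsection{Model of Computation}

The memory of a pointer machine~\cite{Tarjan79} consists of records with a constant number of fields. Each field holds a pointer or an integer of $\Oh(\log n)$ bits. Integers can be added, subtracted and compared, but cannot be used as addresses. A standard RAM simulates this machine with constant overhead.

All occurrences of a variable in the input point to a common record. If the terms are given as text over a fixed alphabet, a trie of identifiers produces this representation in time linear in the text. Logarithms are in base $2$.

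\subsection{Grouping, Sorting and Naming Strings}

Our alphabet is an ordered list of $\Oh(n)$ records, each storing its rank. A string is a nonempty linked list of pointers to such records. Strings are ordered lexicographically, with proper prefixes first. We need three standard tools.

\begin{lemma}\label{lem:strings}
After $\Oh(n)$ preprocessing, the following hold in the worst case.
\begin{enumerate}
\item[(a)] Strings of total length $T$ can be grouped into classes of equal strings in time $\Oh(T)$.
\item[(b)] Any number of lists of strings, of total length $T$, can all be sorted in total time $\Oh(T+\sqrt n)$. We call this operation a \emph{batch}.
\item[(c)] In a dictionary of at most $M\ge2$ strings, a string of length $\ell$ can be looked up or inserted in time $\Oh(\ell+\log^2M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is multiset discrimination~\cite{CP95}. Take a class of strings known to share a prefix, and set aside those that end there. Distribute the others by their next symbol into buckets attached to the symbol records, keeping a list of the buckets used. Empty these buckets and continue with each resulting class. Every position of every string is visited once.

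(b) Strings of total length $T$ over $B$ letters can be sorted in time $\Oh(T+B)$ \cite[Section~3.2]{AHU74}. That algorithm uses arrays indexed by letters and arrays indexed by positions or lengths. The former become fields of the letter records. The latter become a linked list, which we traverse in step with a string. During preprocessing, give each symbol pointers to the two digits of its rank in a base $B=\Oh(\sqrt n)$. Replace symbols by their digits, sort all strings together, and return them in order to their own lists.

(c) Use a trie. Each node stores the number of entries below it, a pointer to a child for which this number is largest, and a balanced search tree of its children. At each step, try the largest child before consulting the search tree. Moving to any other child at least halves the number of entries, so a lookup consults $\Oh(\log M)$ search trees at cost $\Oh(\log M)$ each. An insertion also changes at most one existing search tree and does constant work per node on its path.\qed
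\end{proof}

\section{Equivalence of Nested Sets}
\label{sec:codes}

Normal forms will be nested sets, so we first explain how to compare those. Each variable $x$ gives two \emph{literals}, $x$ and $\bar x$.

\begin{definition}
An \emph{item} is a literal or, inductively, a finite set of at least two items. Items of the second kind are \emph{compound}. The \emph{size} of a literal is $1$, and the size of a compound item is $\sz C=\sum_{c\in C}\sz c$.
\end{definition}

We store an item as a tree. Leaves are labelled by literals, and the children of an internal node represent its distinct members. The size $\sz a$ of a node is thus the number of leaves below it, and every tree has fewer internal nodes than leaves. Leaves have height $0$.

We use the following alphabet, listed in increasing order: a closing bracket $\rangle$, the literals, opening brackets $\langle_1,\dots,\langle_n$, then $n$ \emph{auxiliary symbols}, and finally $n$ \emph{names}. Fix a threshold $\lambda$ and a dictionary that maps strings to names.

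\begin{definition}
The \emph{signature} and the \emph{code} of a leaf are its literal. Let $a$ be an internal node of height $h$ whose children, in increasing order of codes, are $a_1,\dots,a_k$. Its signature is
\[
\sig(a)=\langle_h\ \code(a_1)\cdots\code(a_k)\ \rangle .
\]
If $|\sig(a)|\le\lambda$, then $a$ is \emph{short} and $\code(a)=\sig(a)$. Otherwise $a$ is \emph{long}, and $\code(a)$ is the name of $\sig(a)$ in the dictionary. A signature that is not yet present is inserted with an unused name.
\end{definition}

A coded node stores its sorted children, its size, its opening bracket, the length of its signature, and its name if it is long. Signatures need not be stored: a depth-first traversal that stops at leaves and at long descendants produces them in constant time per symbol. In particular, two codes can be compared in time proportional to the shorter one.

\begin{lemma}\label{lem:codes}
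\begin{enumerate}
\item[(a)] No code is a proper prefix of another. Two nodes coded with the same dictionary have equal codes if and only if they represent the same item.
\item[(b)] $|\code(a)|\le|\sig(a)|\le3\sz a$.
\item[(c)] In a forest with $r$ leaves, the signatures of the long nodes have total length at most $4r$.
\end{enumerate}
\end{lemma}
\begin{proof}
A code is a literal, a name, or a balanced word whose first bracket matches its last. This gives the prefix property, and shows that a signature determines the codes of the children. Two codes are equal exactly when the two signatures are equal, so the rest of (a) follows by induction on height.

For (b), each leaf below $a$ contributes at most one symbol and each internal node at most two. For (c), a leaf or short node contributes only to the signature of its nearest long ancestor, and contributes one or two symbols respectively. A long node contributes two symbols to its own signature and one to that of its nearest long proper ancestor. The total is at most $r+3r$.\qed
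\end{proof}

Let $A$ be a sorted list of at least two coded roots representing distinct items. The operation $\Seal(A)$ creates their parent and codes it. It takes time proportional to the number of children, plus one dictionary access if the new node is long. Suppose that dictionaries have at most $M$ entries and that
\begin{equation}\label{eq:lambda}
\lambda=\lceil\log M\rceil^2 .
\end{equation}
By Lemma~\ref{lem:strings}(c), the access for a long node $a$ then costs $\Oh(|\sig(a)|)$. Lemma~\ref{lem:codes}(c) gives the following.

\begin{corollary}\label{cor:seal}
Under these assumptions, the calls to $\Seal$ that build a forest with $r$ leaves take total time $\Oh(r)$.
\end{corollary}

We also need to code a forest whose children lists are not yet sorted. Spelling out short codes at every level would be too slow, so we adapt the tree isomorphism algorithm of~\cite{AHU74}.

\begin{lemma}[Loading]\label{lem:load}
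Consider trees representing items, each of height at most $m$, with at most $n$ leaves in total. Assign a dictionary to each tree, with all dictionaries drawing on one supply of names. If no dictionary exceeds $M$ entries and \eqref{eq:lambda} holds, then all nodes can be coded in time $\Oh(n+m\sqrt n)$.
\end{lemma}
\begin{proof}
We give each node a one-symbol \emph{key}, so that keys compare exactly as codes do. The key of a leaf or long node is its code. The key of a short node will be an auxiliary symbol.

Round $h=1,\dots,m$ treats the nodes of height $h$. These are the nodes whose last uncoded children were coded in round $h-1$, where leaves count as round $0$. With one batch, sort the children of each such node by key, and then seal the node. With a second batch, sort the short nodes of this round by the strings of their children's keys. In this order, give them the least unused auxiliary symbols, using the same symbol for equal strings.

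Codes are prefix-free and $\rangle$ is the least symbol, so the short nodes of height $h$ have been put in the order of their codes. These codes begin with $\langle_h$. They therefore come after all literals and all short codes of smaller height, and before all names. The same is true of the new keys.

A round costs $\Oh(\sqrt n)$ plus constant time per child of the nodes it treats.\qed
\end{proof}

\section{Word Problem on Orthocomplemented Bisemilattices}

We now describe the normal forms of~\cite{GK22} using items. We verify them by constructing a model, so no confluence argument is needed. A compound item should be read as the \emph{negated disjunction} of its members.

\subsection{The Algebra of Normal Forms}

\begin{definition}
A finite set $S$ of items \emph{clashes} if it contains both $x$ and $\bar x$ for some variable $x$, or if $C\in S$ and $C\subseteq S$ for some compound item $C$. An item is \emph{reduced} if it is a literal, or if it does not clash and all its members are reduced.

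The set $\NF$ of \emph{normal forms} consists of $0$, $1$, the literals, and two elements $+C$ and $-C$ for each reduced compound item $C$.
\end{definition}

Negation on $\NF$ exchanges $0$ with $1$, $x$ with $\bar x$, and $+C$ with $-C$. Each normal form other than $1$ has a set of disjuncts, where $\ell$ stands for a literal:
\[
D(0)=\emptyset,\qquad D(\ell)=\{\ell\},\qquad D(-C)=\{C\},\qquad D(+C)=C .
\]
The map $D$ is a bijection from $\NF\setminus\{1\}$ to the finite non-clashing sets of reduced items. For a finite set $S$ of reduced items, let $J(S)=1$ if $S$ clashes and $J(S)=D^{-1}(S)$ otherwise. Define
\[
u\sqcup v=\begin{cases}1&\text{if $u=1$ or $v=1$,}\\ J(D(u)\cup D(v))&\text{otherwise,}\end{cases}
\qquad u\land v=\neg(\neg u\sqcup\neg v).
\]
Every finite superset of a clashing set clashes, so
\begin{equation}\label{eq:union}
J(S)\sqcup J(T)=J(S\cup T).
\end{equation}
The \emph{normal form} $\nf(t)$ of a term $t$ is its value in $\NF$ when each variable is interpreted as itself.

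\begin{proposition}\label{prop:nf}
Two terms are equivalent if and only if they have the same normal form.
\end{proposition}
\begin{proof}
We first check that $\NF$ is an \OCBSL. Laws L1--L5 follow from \eqref{eq:union} and the fact that $1$ is absorbing. Law L6 is immediate, and L8 and L8' follow from it and the definition of $\land$. Law L7 holds because $0\sqcup1=1$ and the sets $\{x,\bar x\}$ and $C\cup\{C\}$ clash. The other primed laws follow by negating the unprimed ones. Hence equivalent terms have the same normal form.

Conversely, take any \OCBSL, with a value $e(x)$ for each variable. Put
\[
e(\bar x)=\neg e(x),\qquad E(S)=\bigsqcup_{c\in S}e(c),\qquad e(C)=\neg E(C),
\]
with $E(\emptyset)=0$. If $S$ clashes, then $E(S)$ has $e(x)\sqcup\neg e(x)$ or $E(C)\sqcup\neg E(C)$ as a part, so $E(S)=1$. Define $\varphi(1)=1$ and $\varphi(u)=E(D(u))$ for $u\ne1$. Then $\varphi(J(S))=E(S)$ for every $S$, so $\varphi$ preserves $\sqcup$. It preserves $\neg$ by L6 and the identity $\neg0=\neg(\neg1\land0)=1\sqcup\neg0=1$. By L6 and L8 it also preserves $\land$. The value of any term $t$ is therefore $\varphi(\nf(t))$. Terms with the same normal form are thus equal in every \OCBSL.\qed
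\end{proof}

\subsection{Joining Large and Small Normal Forms}

Put $\sz{\pm C}=\sz C$ and $\sz0=\sz1=0$. Then $\sz{\neg u}=\sz u$ and $\sz{u\sqcup v}\le\sz u+\sz v$, so $\sz{\nf(t)}$ is at most the number of leaves of $t$. The next lemma will let us compute certain joins without reading the larger operand.

\begin{lemma}\label{lem:large}
Let $u,b\in\NF$ with $b\ne0$.
\begin{enumerate}
\item[(a)] The join $u\sqcup b$ is $1$, is $b$, or has the form $+C$. In particular, it is not $0$.
\item[(b)] If $b\ne1$ and $C$ is a reduced compound item with $\sz C>\sz b$, then $C\notin D(b)$ and $(-C)\sqcup b=+(D(b)\cup\{C\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If the join is neither $1$ nor of the form $+C$, it has at most one disjunct. Its set of disjuncts contains the nonempty set $D(b)$, so the two sets are equal.

(b) The sizes of the members of $D(b)$ sum to $\sz b<\sz C$. Hence $C$ is not a member of $D(b)$, not a subset of $D(b)$, and not a member of a member of $D(b)$. Let $S=D(b)\cup\{C\}$, which has at least two members. Since $C\notin C$, we have $C\not\subseteq S$. If a compound $C'\in D(b)$ satisfied $C'\subseteq S$, then $C'\subseteq D(b)$, and $D(b)$ would clash. Finally, $S$ and $D(b)$ contain the same literals. So $S$ does not clash.\qed
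\end{proof}

\section{Algorithm and Complexity}

In Sections~\ref{sec:join} and~\ref{sec:paths}, all nodes use one dictionary. The time bounds there leave out two costs: the time spent inside $\Seal$, and the additive $\Oh(\sqrt n)$ of each batch. In place of the latter we count \emph{sort requests}, each of which may contain several lists. Both costs are added back in Section~\ref{sec:linear}.

\subsection{Combining Lazy Joins and Codes}
\label{sec:join}

\begin{definition}
A \emph{value} is $0$, $1$, a leaf, or a signed list $+A$ or $-A$. The list $A$ consists of coded roots that represent reduced items, at least two of which are different. If $S$ is the set of these items, the \emph{positive} value $+A$ denotes $J(S)$ and the \emph{negative} value $-A$ denotes $\neg J(S)$.
\end{definition}

A list may be unsorted, may contain duplicates, and may clash. We flag a value as \emph{closed} once its list is known to be sorted, free of duplicates and non-clashing. Constants and leaves are always closed. A closed value is an explicit normal form.

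The \emph{weight} of a value is
\[
w(\pm A)=\sum_{a\in A}|\sig(a)|,
\]
with weight $1$ for a leaf and $0$ for a constant. Each list stores its weight and the sum of the sizes of its entries. By Lemma~\ref{lem:codes}(b), the first number is at most three times the second. Negating a value and concatenating two lists take constant time. All operations consume their arguments, so nodes are never copied and always form a forest.

\paragraph{Checking.} The operation $\Chk(\pm A)$ spells out the codes of the entries of $A$ and of their children. These have total length at most $2w(\pm A)$. It groups them by Lemma~\ref{lem:strings}(a) and marks the classes that contain an entry of $A$. It then deletes duplicate entries, keeping the order of the others. By Lemma~\ref{lem:codes}(a), the list clashes exactly when some compound entry has all its children in marked classes, or two entries are opposite literals. We test the second condition with temporary marks on the literal records. In case of a clash, $\Chk$ returns $1$ for $+A$ and $0$ for $-A$. Otherwise it returns the shortened list with its sign.

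\paragraph{Closing.} The operation $\Close(v)$ returns at once if $v$ is closed. Otherwise it applies $\Chk$ and, if there is no clash, sorts the list by code using one sort request. It takes time $\Oh(1+w(v))$ and does not increase the weight.

\paragraph{Joining.} Algorithm~\ref{alg:join} computes joins. It uses the list of disjuncts of a value: $\Disj(a)=[a]$ for a leaf, $\Disj(+A)=A$, and $\Disj(-A)=[\Seal(A)]$ when $-A$ is closed.

\begin{algorithm}[hbt]
\DontPrintSemicolon
\lIf{$u=1$ or $v=1$}{\Return $1$}
\lIf{one of $u,v$ is $0$}{\Return the other}
\lIf{$u$ and $v$ are negative and $w(u)>w(v)$}{exchange $u$ and $v$}
\If{$u$ is negative}{$u\gets\Close(u)$\; \lIf{$u=0$}{\Return $v$}}
\If{$v$ is negative}{$v\gets\Close(v)$\; \lIf{$v=0$}{\Return $u$}}
\If{$u,v$ are leaves with the same literal, or are negative with the same sequence of codes}{\Return $u$}
\Return $+A$, where $A$ is the concatenation of $\Disj(u)$ and $\Disj(v)$\;
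\caption{$\Jn(u,v)$}
\label{alg:join}
\end{algorithm}

Let $\Phi$ be the total weight of the values currently held. The \emph{amortized time} of an operation is its time plus $\kappa$ times the change in $\Phi$, where $\kappa$ is a sufficiently large constant.

\begin{lemma}\label{lem:join}
$\Jn(u,v)$ returns a value denoting the join of its operands. It makes at most two sort requests and seals at most two nodes. Its amortized time is $\Oh(1+\sigma)$, where $\sigma$ is the total length of the signatures of these nodes.
\end{lemma}
\begin{proof}
The early returns are justified by L1 and L3--L5. At the last line, each operand $z$ denotes $J(S)$, where $S$ is the set of items in $\Disj(z)$. These items are reduced, because only closed lists are sealed. By \eqref{eq:union}, the concatenation denotes the join. It also contains two different items. A positive operand already contains two. If neither operand is positive, each contributes one item, and the preceding test has excluded their equality.

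Call an operand \emph{retired} if it is sealed or discarded, including when it closes to $0$. Let $\rho$ be the total weight that the retired operands had at the start of the call. Then $\Phi$ changes by at most $\sigma-\rho$, so it suffices to show that the time is $\Oh(1+\rho)$.

The time is constant if an operand is a constant or if neither is negative. If exactly one operand is negative, then only that operand is closed, and it is retired. Suppose both are negative, with $w(u)\le w(v)$. If $u$ closes to $0$, it is retired and the list of $v$ is not read. Otherwise $v$ is retired in every remaining branch, and the time is $\Oh(w(u)+w(v))=\Oh(w(v))$.\qed
\end{proof}

\begin{remark}
This lemma alone gives a simple deterministic $\Oh(n\log n)$ algorithm. Take $\lambda=0$, so that every code is a single symbol, and evaluate the terms bottom-up with $\Jn$. By Lemmas~\ref{lem:codes}(c) and~\ref{lem:join}, the lists to be sorted and the signatures to be named have total length $\Oh(n)$. Merge sort and a trie with balanced search trees handle them in time $\Oh(n\log n)$.
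\end{remark}

\subsection{Case of Long Paths}
\label{sec:paths}

With $\lambda$ as in \eqref{eq:lambda}, we cannot afford to call $\Jn$ at every node. Each call may add about $2\lambda$ to $\Phi$ through short signatures, and a deep term would produce too many consecutive sort requests. The next lemma handles a whole path with the overhead of a constant number of joins.

\begin{lemma}\label{lem:path}
Let $b_1,\dots,b_k$ be closed values of total size $s$, with $k\ge1$. Let $F$ be a composition of $k$ steps, the $i$-th of which is $z\mapsto z\sqcup b_i$ or $z\mapsto\neg(z\sqcup b_i)$. Given a value $u$, we can compute a value denoting $F(u)$ with at most four sort requests and in amortized time $\Oh(k+s+\sigma)$. Here $\sigma$ is the total signature length of at most three of the nodes sealed during the computation.
\end{lemma}
\begin{proof}
We first simplify the path. Delete the joins with $0$ and cancel consecutive negations. In each maximal run of joins with no negation between them, combine the operands $b_i$ using $\Jn$. A negative result of $\Jn$ is always one of its operands. Thus every negative value met here is one of the $b_i$, is already closed, and is sealed at most once. These calls make no sort requests, and by Lemmas~\ref{lem:codes}(b) and~\ref{lem:join} they take amortized time $\Oh(k+s)$. Close the results of all runs together, with one sort request and in time $\Oh(k+s)$.

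We obtain closed values $c_1,\dots,c_q$ of total size at most $s$. None is $0$, by Lemma~\ref{lem:large}(a). If $q=0$, the answer is $u$ or $\neg u$. Otherwise it is $v_q$ or $\neg v_q$, where
\[
v_1=u'\sqcup c_1,\qquad v_i=\neg v_{i-1}\sqcup c_i\quad(2\le i\le q),
\]
and $u'$ is $u$ or $\neg u$. Compute $v_1$ by $\Jn$, counting the nodes it seals in $\sigma$. If $q=1$, we are done.

Suppose $q\ge2$. Close $v_1$, and pay for this by removing its weight from $\Phi$. We leave the intermediate values out of $\Phi$ and add the weight of $v_q$ at the end. We claim that a closed $v_i$ can be obtained from a closed $v_{i-1}$ without sort requests, in actual time $\Oh(1+\sz{c_{i-1}}+\sz{c_i})$. If $c_i=1$, then $v_i=1$. Otherwise the stored sizes distinguish two cases.
\begin{enumerate}
\item Suppose $\sz{v_{i-1}}\le\sz{c_{i-1}}+\sz{c_i}$. Run $\Jn$ on the closed operands $\neg v_{i-1}$ and $c_i$. An early return gives a closed value. At the last line, merge the two sorted lists instead of concatenating them, and then apply $\Chk$. Each comparison in the merge is paid for by the code of the entry that it outputs. The result is closed. The time is linear in the weights of the operands, and hence in their sizes.
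\item Suppose $\sz{v_{i-1}}>\sz{c_{i-1}}+\sz{c_i}$. The value $v_{i-1}$ is a join with $c_{i-1}$, and by its size it is neither $1$ nor $c_{i-1}$. By Lemma~\ref{lem:large}(a) it denotes some $+C$, and $\sz C>\sz{c_i}$. By Lemma~\ref{lem:large}(b), it suffices to seal the list of $v_{i-1}$ and insert the new node into the sorted list $\Disj(c_i)$. We find its position by a linear scan. Comparison with an entry $a$ costs $\Oh(|\code(a)|)$, so the scan takes time $\Oh(\sz{c_i})$.
\end{enumerate}
This proves the claim, and the steps take total time $\Oh(k+s)$. The weight of $v_q$ is $\Oh(s)$, plus the signature length of the node representing $C$ if the last step falls under the second case. This is the third node counted in $\sigma$.\qed
\end{proof}

\subsection{Linear Time}
\label{sec:linear}

Replace every $t\land t'$ in the input by $\neg(\neg t\sqcup\neg t')$ and cancel double negations. Each term becomes a binary tree of $\sqcup$-\emph{gates}, in which every node carries a bit saying whether it is negated. There are at most $n$ leaves in total. An \emph{$m$-piece} is a maximal subterm with at most $m$ leaves. The $m$-pieces partition the leaves, and the $n$-pieces are the input terms.

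\begin{lemma}[Change of Scale]\label{lem:scale}
Let $1\le m\le M\le n$ with $M\ge2$. Given the normal forms of all $m$-pieces, stored as trees, we can compute those of all $M$-pieces in time
\[
\Oh\Bigl(n+\frac nm\log^2M+\sqrt n\,\Bigl(m+\frac Mm\Bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
Discard any earlier codes, set $\lambda$ by \eqref{eq:lambda}, and give each $M$-piece an empty dictionary. The forest built for an $M$-piece has at most $M$ leaves, so its dictionary never exceeds $M$ entries. Fewer than $n$ names are needed in total. For each given normal form $\pm C$, code the members of $C$ by Lemma~\ref{lem:load}. One more batch sorts the lists of these members. After time $\Oh(n+m\sqrt n)$, every $m$-piece has a closed value.

Fix an $M$-piece with $r$ leaves. Its \emph{skeleton} consists of the gates that lie in no $m$-piece. A skeleton gate is \emph{plain} if exactly one of its children is in the skeleton, and \emph{special} otherwise. The skeleton gates with no child in the skeleton are roots of disjoint subterms with more than $m$ leaves each, so there are at most $r/m$ of them. There are at most as many with two children in the skeleton. Each maximal path of plain gates lies directly above its own special gate. Hence there are $\Oh(r/m)$ special gates and maximal plain paths.

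Evaluate the skeleton bottom-up, using $\Jn$ at special gates and Lemma~\ref{lem:path} on maximal plain paths. The side operands of a path are values of $m$-pieces, so they are closed. Finally, close the value at the root.

Initially $\Phi\le3r$ for this piece. The lengths $k$ and sizes $s$ of the paths sum to $\Oh(r)$. The terms $\sigma$ in Lemmas~\ref{lem:join} and~\ref{lem:path} count the signatures of $\Oh(r/m)$ distinct nodes. The short ones contribute $\Oh(\lambda r/m)$. The long ones contribute at most $4r$, by Lemma~\ref{lem:codes}(c) applied to the forest of all nodes created for this piece, including the discarded ones. The final closing is paid for by $\Phi$, and all calls to $\Seal$ cost $\Oh(r)$ by Corollary~\ref{cor:seal}. Apart from the additive cost of batches, the piece therefore takes time $\Oh(r+\lambda r/m)$. Summing over pieces gives $\Oh(n+\lambda n/m)$.

Each piece makes $\Oh(1+r/m)=\Oh(M/m)$ sort requests. We interleave the pieces in rounds. In a round, each unfinished piece runs until it finishes or makes its next request, and one batch then serves all pending requests. No temporary mark or bucket is in use when a piece is suspended. There are $\Oh(M/m)$ rounds, and each adds $\Oh(\sqrt n)$ to the time.\qed
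\end{proof}

It remains to start the process, which we do by the method of~\cite{BGKRTW08}.

\begin{lemma}\label{lem:tiny}
For $m_0=\lceil\sqrt{\log n}\,\rceil$, the normal forms of all $m_0$-pieces can be computed in time $\Oh(n)$.
\end{lemma}
\begin{proof}
In each piece, rename the variables $y_1,y_2,\dots$ in order of first occurrence, using temporary pointers in the variable records. The \emph{pattern} of the piece is the preorder list of its node labels, negation bits included. Group equal patterns by Lemma~\ref{lem:strings}(a).

A pattern has fewer than $2m_0$ symbols, each with $\Oh(m_0)$ possibilities. There are thus $2^{\Oh(m_0\log m_0)}=n^{o(1)}$ distinct patterns. Evaluate each pattern that occurs once, directly from the definition of $\NF$. This takes time polynomial in $m_0$, because all intermediate normal forms have size at most $m_0$. For each piece, copy the normal form of its pattern and restore the original variables. This is correct because injective renaming commutes with $\nf$, and it takes time linear in the piece.\qed
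\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We may assume that $n$ exceeds a fixed constant, so that
\[
m_0=\lceil\sqrt{\log n}\,\rceil\ \le\ m_1=\lceil\log n\rceil^2\ \le\ m_2=\lceil\sqrt n\,\rceil\ \le\ m_3=n .
\]
Apply Lemma~\ref{lem:tiny}, and then Lemma~\ref{lem:scale} with $(m,M)=(m_i,m_{i+1})$ for $i=0,1,2$. In each case $\log^2M=\Oh(m)$ and $m+M/m=\Oh(\sqrt n)$, so each application takes time $\Oh(n)$. This yields the normal forms of all input terms.

In the last application $M=n$, so we can let all terms share one dictionary, which has fewer than $n$ entries. Write each final closed value as a string: a constant, a literal, or a sign followed by the codes of its entries. By Lemma~\ref{lem:codes}(a) and Proposition~\ref{prop:nf}, two terms are equivalent exactly when their strings are equal. The strings have total length $\Oh(n)$, and Lemma~\ref{lem:strings}(a) groups them. The space used is bounded by the running time.\qed
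\end{proof}

\begin{remark}
If we declare that no set clashes, then $\NF$ satisfies all the laws except L7 and L7', and the second half of the proof of Proposition~\ref{prop:nf} no longer uses these two laws. The same algorithm thus gives Theorem~\ref{thm:main} for the theory without L7 and L7', that of de Morgan bisemilattices~\cite{Brz00}.
\end{remark}

\subsection{Limits: Sharing and Absorption}
\label{sec:limits}

One could hope to extend Theorem~\ref{thm:main} to terms given as directed acyclic graphs, or to a theory that includes the absorption laws $x\sqcup(x\land y)=x$ and $x\land(x\sqcup y)=x$. Two routine reductions show that both extensions are unlikely. The first is close to a hardness argument of Find et al.~\cite{Find16} for OR-circuits.

The Orthogonal Vectors problem takes two families $U,V$ of $N$ subsets of $\{1,\dots,d\}$ and asks whether some $a\in U$ and $b\in V$ are disjoint. The \emph{Orthogonal Vectors hypothesis} states that for every $\varepsilon>0$ there is a $c$ such that the problem with $d=c\log N$ cannot be solved in time $\Oh(N^{2-\varepsilon})$. It follows from the Strong Exponential Time Hypothesis~\cite{Wil05}.

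\begin{proposition}
Under the Orthogonal Vectors hypothesis, neither of the following problems can be solved in time $\Oh(n^{2-\varepsilon})$ for any $\varepsilon>0$:
\begin{enumerate}
\item[(a)] the {\OCBSL} word problem for terms given as directed acyclic graphs of size $n$;
\item[(b)] the word problem for terms of size $n$ in any theory that contains Table~\ref{tab:laws} and absorption and is valid in Boolean algebras.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we build, in time $\Oh(Nd)$, an equation that holds exactly when there is no disjoint pair. Empty joins are $0$ and empty meets are $1$.

(a) Take a variable $x_b$ for each $b\in V$, and shared subterms $p_j=\bigsqcup_{b\ni j}x_b$ for $1\le j\le d$. Consider
\[
\bigwedge_{a\in U}\ \bigsqcup_{j\in a}p_j\ =\ \bigsqcup_{b\in V}x_b .
\]
If there is no disjoint pair, every conjunct equals the right side by the semilattice laws, and L3' gives the equation. If $a\cap b=\emptyset$, setting only $x_b$ to $1$ refutes it in the two-element Boolean algebra.

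(b) Let $s=\bigsqcup_{a\in U}\bigwedge_{j\in a}y_j$ and $t=\bigwedge_{b\in V}\bigsqcup_{j\in b}y_j$, and consider $s\sqcup t=t$. If there is no disjoint pair, then in any lattice each disjunct of $s$ lies below each conjunct of $t$, so the equation holds. If $a\cap b=\emptyset$, setting $y_j=1$ exactly for $j\in a$ gives $s=1$ and $t=0$.\qed
\end{proof}

\section{Conclusion}

The word problem for orthocomplemented bisemilattices has deterministic worst-case complexity $\Theta(n)$, and normal forms can be computed within the same bound. A proof checker can therefore compare formula trees modulo all the laws of Table~\ref{tab:laws} at the asymptotic cost of syntactic comparison. Under the Orthogonal Vectors hypothesis, allowing either sharing or absorption forces nearly quadratic time. We have not implemented the algorithm. The changes of scale are likely to carry a noticeable constant factor, whereas Algorithm~\ref{alg:join} is short and can be used on its own with ordinary sorting and dictionaries.

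\end{document}
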